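\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{Congruent numbers among sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a square-free sum of two squares. Guo, Ye and Yin wrote the central $L$-value of $E_n:y^2=x^3-n^2x$ in terms of a CM value of a theta function. We prove that $E_n$ has the least $2^\infty$-Selmer corank allowed by parity for almost all such $n$. We also prove that, for almost all odd $n$, the theta function vanishes to the least possible order. Together with the recently announced rank one $2$-converse theorem, this shows that exactly one third of the square-free sums of two squares are congruent numbers.
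\end{abstract}
\maketitle

\section{Introduction}
On Christmas Day of 1640, Fermat announced to Mersenne that every prime $p\equiv1\pmod4$ is a sum of two squares, and hence the hypotenuse of a right triangle with integer sides. He also showed that $1$ is not the area of a right triangle with rational sides, that is, not a congruent number. We ask how often a sum of two squares is such an area.

Let $\cN$ be the set of positive square-free sums of two squares. It has $\asymp X/\sqrt{\log X}$ elements up to $X$, and asymptotically one third of them lie in each of the classes $1,2,5\pmod 8$. ``Almost all'' will refer to density inside $\cN$. Let $E_n$ be the curve $y^2=x^3-n^2x$, let $\chi_n$ be the character of $\Q(\sqrt n)$, and write $e(x)=e^{2\pi ix}$. For odd $n\in\cN$ put
\[
\theta_{\chi_n}(\tau)=\sum_{k\in\Z}\chi_n(k)e(k^2\tau),\qquad \tau_n=\frac{b+i}{2n^2},
\]
where $b$ is even and $b^2\equiv-1\pmod{n^2}$. Extending formulas of Gauss, Guo, Ye and Yin \cite{GYY} proved that
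\begin{equation}\label{gyy}
L(E_n,1)=\frac{\pi|\theta_{\chi_n}(\tau_n)|^2}{4\sqrt2\,n},
\end{equation}
with a companion formula for even $n$. Thus $\tau_n$ is a zero, which they call a mock Heegner zero, whenever $n\equiv5\pmod8$. Their computations suggested that this zero is always simple. In this paper we determine how often the values \eqref{gyy} vanish, and to what order.

\begin{theorem}\label{main1}
For almost all $n\in\cN$,
\[
\operatorname{corank}_{\Z_2}\operatorname{Sel}_{2^\infty}(E_n/\Q)=
\begin{cases}0,&\text{if }n\equiv1,2\pmod8;\\ 1,&\text{if }n\equiv5\pmod 8.\end{cases}
\]
For almost all $n\in\cN$ with $n\equiv1,2\pmod8$, we have $L(E_n,1)\ne0$ and $n$ is not a congruent number.
\end{theorem}

The preprint \cite{OA} announces that an elliptic curve over $\Q$ of $2^\infty$-Selmer corank one has algebraic and analytic rank one. Granting this, the congruent numbers have density exactly $1/3$ in $\cN$. None of our theorems depends on \cite{OA}.

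For the zeros, consider the Taylor expansion
\[
(1-\zeta)^{-1/2}\theta_{\chi_n}\Big(\frac{\tau_n-\overline\tau_n\zeta}{1-\zeta}\Big)=\sum_{j\ge0}c_j(n)\zeta^j .
\]
Let $\psi$ be the Hecke character of $K=\Q(i)$ with $\psi((\alpha))=\alpha$ for $\alpha\equiv1\pmod{2+2i}$. Let $f_j$ be the newform of weight $4j+2$ attached to $\psi^{4j+1}$, and let $L_j(n)=L(f_j\otimes\chi_n,2j+1)$ be the central value of its twist. For positive square-free $n\equiv1\pmod4$, the root number of this twist is $(-1)^j\chi_n(2)$.

\begin{theorem}\label{main2}
Let $n\in\cN$ be odd and let $j\ge0$.
\begin{enumerate}
\item We have
\[
|c_j(n)|^2=\frac{2\sqrt2\,n}{4^j\pi}\binom{2j}{j}\big(1+(-1)^j\chi_n(2)\big)L_j(n).
\]
\item For fixed $j$, we have $c_j(n)\ne0$ for almost all $n$ with $\chi_n(2)=(-1)^j$.
\item If $n\equiv5\pmod8$ and the narrow class group of $\Q(\sqrt n)$ has no element of order $4$, then $c_j(n)\ne0$ for every odd $j$.
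\end{enumerate}
In particular, $\tau_n$ is a simple zero of $\theta_{\chi_n}$ for almost all $n\equiv5\pmod8$ in $\cN$, and for every prime $n\equiv5\pmod 8$.
\end{theorem}

The case $j=0$ of part (1) is \eqref{gyy}. For $n=5$ and $j=1$ one finds $|c_1(5)|^2\approx8.09$ and $L_1(5)\approx1.797$. Formulas of this kind go back to Rodriguez-Villegas and Zagier \cite{RZ}.

Twists by elements of $\cN$ have been studied in several ways. Descent and Heegner points decide the congruent number problem when the Selmer groups are small; see for instance Ouyang--Zhang \cite{OZ} and Tian \cite{Ti}. Moments of $L$-functions give infinitely many twists of small rank; see Hamdar--Sabuncu \cite{HS} and the work of Munshi discussed there. For the family of all square-free integers, the analogue of Theorem \ref{main1} is due to Smith \cite{S1,S2,S3}, with the passage to $L$-values by Burungale and Tian \cite{BT}. Those results give no information on $\cN$, which has density zero and whose odd prime factors all split in the CM field. The same family is exceptional for class groups. There Koymans and Pagano \cite{KP} had to add new reciprocity laws to Smith's method in order to prove Stevenhagen's conjecture on the negative Pell equation.

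From Smith we take the idea of summing a Cassels--Tate pairing over a cube of twists. We attach an invariant $\vartheta$ to a pair of cocycles modulo $2^k$. It is a piece of the pairing of \cite{Fl}, written in the style of Kim's arithmetic Chern--Simons invariant \cite{Ki}. If the pair lifts much further, then $\vartheta$ is determined by local data. On the other hand, a computation in the cohomology of one finite group identifies the sum of $\vartheta$ over a cube with a bilinear symbol in two of the primes, and so $\vartheta$ oscillates. The lattice containing the cocycles is allowed to depend on the pair, which keeps the symbol from degenerating. Our lattices $M_l$ are instances of the cube groups of Host and Kra \cite{HK}.

Two questions raised in \cite{GYY} remain open here: whether infinitely many primes $p\equiv1\pmod8$ are congruent, and whether the zero is exactly double for congruent $n\equiv1\pmod8$.

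Section \ref{modules} introduces the Galois modules and states the cohomological theorem behind both results. The invariant $\vartheta$ is defined in Section \ref{invariant}. Sections \ref{cubes} and \ref{factor} evaluate it on cubes, and Section \ref{cancel} proves that it oscillates. Theorem \ref{main1} is proved in Section \ref{density} and Theorem \ref{main2} in Section \ref{zeros}.

\section{The Galois modules $T_j$}\label{modules}
The group $G_K$ acts on $T_2E_1\cong\Z_2[i]$ through a character $\psi_2\equiv1\pmod{2+2i}$. Hence $\eta=\psi_2/\overline\psi_2\equiv1\pmod4$. For $s\in\Z_2$, let $T_s$ be the group $T_2E_1$ with $G_K$ acting through $\psi_2\eta^{2s}$ and with the action of a fixed complex conjugation unchanged. Put $V_s=T_s\otimes\Q$. For an integer $j\ge0$, this is the self-dual twist of the $2$-adic representation of $f_j$.

Fix $j\ge0$ and $\delta\in\{1,2\}$, and put $T=T_j\otimes\chi_\delta$ and $V=T\otimes\Q$. Then $T$ is unramified at odd primes, the image of Galois is a pro-$2$ group, and $T/4\cong E_\delta[4]$. The determinant is an equivariant alternating pairing $\langle\ ,\ \rangle:T\times T\to\Z_2(1)$. Since $2$ ramifies in $K$ and $\eta^{4j+1}$ has infinite order on the decomposition group, $V$ is absolutely irreducible even over $\Q_2$.

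From now on $n$ is an odd element of $\cN$. Let $\cG_n$ be the Galois group of the maximal extension of $\Q$ unramified outside $2n\infty$, and put
\[
H_n=H^2(\cG_n,T\otimes\chi_n).
\]
This is a finitely generated $\Z_2$-module, and Tate's Euler characteristic formula gives
\begin{equation}\label{euler}
\dim H^1(\cG_n,V\otimes\chi_n)=1+\operatorname{rank}H_n .
\end{equation}
Let $N(X)$ be the number of odd $n\in\cN$ up to $X$.

\begin{theorem}\label{H2}
For every $\varepsilon>0$ there is a constant $C$ such that, for all large $X$, we have $2^CH_n=0$ for all but at most $\varepsilon N(X)$ of the $n\le X$.
\end{theorem}

Fix $a\ge1$ such that the $\Z_2$-span of the image of $G_\Q$ contains $2^{a-1}\operatorname{End}(T)$. Let $\mathcal L$ be the finite set of Galois stable lattices $\Lambda$ with $2^aT^2\subset\Lambda\subset T^2=T\oplus T$.

Fix a decomposition group $G_\ell$ at every place $\ell$. For odd $\ell$, fix in it a Frobenius $\sigma_\ell$ and an inertia element $\gamma_\ell$ generating tame inertia. If $\ell\mid n$, then $\gamma_\ell$ acts on $V\otimes\chi_n$ as $-1$. By local duality and the local Euler characteristic formula, $H^1(G_\ell,V\otimes\chi_n)$ vanishes for $\ell\mid n\infty$ and has dimension $2$ for $\ell=2$. Moreover, a fixed power $2^{c_0}$ kills $H^2(G_\ell,\Lambda\otimes\chi_n)$ for all $n$, all $\ell\mid2n\infty$ and all $\Lambda\in\mathcal L$.

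\begin{lemma}\label{tight}
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\rho$ such that $2^{c_0}H_n$ is generated by $\rho$ elements for all but $\varepsilon N(X)$ of the $n\le X$.
\item If $\delta=1$ and $n$ is as in Theorem \ref{main2}(3), then $H_n$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A=(V/T)\otimes\chi_n$ and $D=\delta n$. By Poitou--Tate duality, $2^{c_0}H_n$ embeds in the dual of the group $S$ of classes in $H^1(\cG_n,A)$ that are trivial at all $\ell\mid2n\infty$.

The usual $2$-descent identifies $H^1(\cG_n,A[2])$ with the pairs $(d_1,d_2)$ of signed divisors of $2n$, modulo squares. Since $A[4]=E_D[4]$, the connecting map sends $A[2]$ onto
\[
\mathcal E=\{(1,1),\ (-1,-D),\ (D,2),\ (-D,-2D)\}.
\]
For $p\mid n$ we have $H^0(G_p,A)=A[2]$. Hence $S[2]$ is a quotient of a group of pairs that lie in $\mathcal E$ locally at every $p\mid n$. Let $\mathcal R$ be the group of signed divisors of $2n$ lying in $\{1,D\}\Q_p^{\times2}$ for all $p\mid n$. As $-1$ is a square at these primes, our pairs satisfy $d_1\in\mathcal R$, and they satisfy $d_2\in\mathcal R$ if $d_1=1$.

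By R\'edei's criterion, $\mathcal R$ contains exactly $2^{r_4+1}$ positive divisors of $D$, where $r_4$ is the $4$-rank of the narrow class group of $\Q(\sqrt D)$. Thus $\dim S[2]\le2r_4+6$. Fouvry and Kl\"uners \cite{FK} proved that $2^{r_4}$ has bounded average over $D\in\cN$, and (1) follows.

In case (2), $\mathcal E$ injects into $(\Q_2^\times/\Q_2^{\times2})^2$, so $H^0(G_2,A)=A[2]$ as well. After changing a pair by an element of $\mathcal E$, we may assume that $d_1$ and $d_2$ are squares in $\Q_2$. The odd elements of $\mathcal R$ are $\pm1$ and $\pm n$, and only $1$ is a $2$-adic square. So $d_1=1$, then $d_2=1$, and $S=0$.
\end{proof}

For $\Lambda\in\mathcal L$, a \emph{cocycle of depth $h$} for $n$ is an element $z\in Z^1(\cG_n,(\Lambda/2^h\Lambda)\otimes\chi_n)$. Its values span a Galois submodule, because $gz(g')=z(gg')-z(g)$. We call $z$ \emph{full} if its values span $\Lambda/2\Lambda$.

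Choose $\gamma_2,\gamma_2'$ in the inertia group at $2$ whose images generate $\operatorname{Gal}(\Q(\zeta_8)/\Q)$. These two elements and the $\gamma_p$ with $p\mid n$ generate the maximal pro-$2$ quotient of $\cG_n$, as one sees on its Frattini quotient. Hence $z$ is determined by its values at these elements. We call this list of values the \emph{profile} of $z$. Fullness depends only on the profile.

\begin{lemma}\label{exist}
Let $h\ge3$ and suppose that $2^{h+a-1}H_n\ne0$. Among any $2^{4a+8}J$ prime factors of $n$ there are $J$ with the following property: for some $\Lambda\in\mathcal L$, there is a full cocycle $z$ of depth $h$ with $z(\gamma_p)\equiv0\pmod{4\Lambda}$ at these $J$ primes.
\end{lemma}
\begin{proof}
Put $h'=h+a$. The group $H^1(\cG_n,A)$ is an extension of the torsion of $H_n$ by a divisible group whose corank is \eqref{euler}. So it contains $(\Z/2^{h'})^2$. Represent a basis by cocycles $v,w$ with values in $A[2^{h'}]=(T/2^{h'})\otimes\chi_n$.

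At $J$ of the given primes, the values $(v,w)(\gamma_p)$ are congruent to a single $t\in T^2$ modulo $2^{a+2}$. Put $z(g)=2(v,w)(g)+gt-t$. Then $z(\gamma_p)\in2^{a+3}T^2$ at these primes. Let $\Lambda$ be spanned by $2^{h'}T^2$ and the values of $z$. It remains to show that $\Lambda\supset2^aT^2$.

Write $\operatorname{End}(T)\Lambda=T\otimes\Lambda_0$ with $\Lambda_0\subset\Z_2^2$. If $\Lambda_0$ did not contain $2\Z_2^2$, then for some primitive vector $(x,y)$ the cocycle $2(xv+yw)$ would be a coboundary modulo $4$. The class of $xv+yw$ would then be killed by $2^{h'-1}$, which is false. Hence $\Lambda\supset2^{a-1}T\otimes\Lambda_0\supset2^aT^2$.
\end{proof}

Let $k$ be a multiple of $12$ that is large in terms of $a$ and $c_0$, and from now on put $h=2k/3$. Call $n$ \emph{flat} if $H_n$ has no cyclic direct summand whose order lies in $(2^{k/4},2^{12k}]$.

\begin{lemma}\label{lift}
If $n$ is flat, every cocycle of depth $k-1$ is congruent modulo $2^h$ to a cocycle of depth $10k$.
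\end{lemma}
\begin{proof}
Flatness gives $2^{k/4}H_n[2^k]\subset2^{11k}H_n$. Put $H=H^2(\cG_n,\Lambda\otimes\chi_n)$. Multiplication by $2^a$ on $\Lambda$ factors through $T^2$, so $2^{k/4+a}H[2^k]\subset2^{11k}H$. Lift the cocycle to a $\Lambda$-valued cochain $Z$ and write $dZ=2^{k-1}x$. Since $k-1-h\ge k/4+a$, we can write $2^{k-1-h}x=2^{11k}x'+df$. Then $Z-2^hf$ is a cocycle modulo $2^{10k}$.
\end{proof}

\section{The invariant $\vartheta$}\label{invariant}
All cochains below are continuous and normalized. Put $\mu=2^{-k-2}\Z_2(1)/\Z_2(1)$. Lemma \ref{group} will provide an integer $c\ge k+2$ depending only on $k$ and $T$. Call a prime $p$ \emph{admissible} if it splits completely in the field cut out by $T/2^{c+k+a+2}$. Then $p\equiv1\pmod{2^{c+k+2}}$, and $G_p$ acts trivially on $\mu$ and on $\Lambda/2^{k+2}$.

For admissible $p$, let $D_p\cong\Z/2^c\times\widehat\Z$ be the tame quotient of $G_p$ in which $\gamma_p$ has order $2^c$. Symmetric $2$-cocycles of $D_p$ in $\mu$ become trivial on $G_p$, because $p\equiv1\pmod{2^{c+k+2}}$. Hence there is an injection $\iota_p:\mu\to\Q/\Z$ such that
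\begin{equation}\label{tame}
\inv_pf=\iota_p\big(f(\gamma_p,\sigma_p)-f(\sigma_p,\gamma_p)\big)
\end{equation}
for all $f\in Z^2(D_p,\mu)$.

As $\Q/\Z$ is divisible, we can extend each local invariant to a homomorphism $\inv_\ell:C^2(G_\ell,\mu)\to\Q/\Z$. We do this so that it vanishes on unramified cochains when $\ell$ is odd, and so that \eqref{tame} holds on all of $C^2(D_p,\mu)$ when $p$ is admissible. By global reciprocity, $\sum_\ell\inv_\ell f$ depends only on $df$. We may therefore fix a homomorphism $\int:C^3(G_\Q,\mu)\to\Q/\Z$ with
\begin{equation}\label{stokes}
\int df=\sum_\ell\inv_\ell f\qquad\big(f\in C^2(G_\Q,\mu)\big).
\end{equation}

Fix $\Lambda\in\mathcal L$. The form $\langle v,w'\rangle-\langle w,v'\rangle$ on pairs $(v,w),(v',w')\in\Lambda$ is symmetric and equivariant. Divide it by the largest possible power of $2$, which is at most $2^{2a}$. This gives a form $\beta:\Lambda\times\Lambda\to\Z_2(1)$ that is nonzero modulo $2$.

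Fix a set-theoretic section $\Lambda/2^k\to\Lambda$ sending $0$ to $0$. For a cocycle $z$ of depth $k$, let $Z$ be its composite with this section, and define
\[
\vartheta(z)=\int2^{-k-2}\beta(dZ\cup Z).
\]

We study $\vartheta$ on the following families. Fix an odd $m\in\cN$ and disjoint finite sets $P_1,\dots,P_k$ of admissible primes not dividing $m$, and let
\[
n=mp_1\cdots p_k,\qquad p_i\in P_i.
\]
The profiles of the cocycles of depth $k$ for $n$ form a subgroup $\cT(n)$ of $\Pi=(\Lambda/2^k)^{2+\omega(m)+k}$, where the last $k$ entries correspond to $p_1,\dots,p_k$. Fix a subgroup $\cT\subset\Pi$ all of whose elements have their last $k$ entries divisible by $2$. Fix also a full profile $\bt\in\cT$ whose last $k$ entries are zero.

If $\bt\in\cT(n)$, let $z_n$ be the cocycle with profile $\bt$. The \emph{local type} of $n$ consists of the symbols $(p_i/p_{i'})$ and the restrictions of $\chi_n$ and $z_n$ to $G_\ell$ for all $\ell\mid2m\infty$.

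Let $p=p_i$. In the affine action defined by $z_n$, the element $\gamma_p$ acts as $-1$. It commutes with $\sigma_p$, since $\sigma_p\gamma_p\sigma_p^{-1}=\gamma_p^p$ in the tame quotient. Hence
\begin{equation}\label{slot}
z_n(\gamma_p)=0,\qquad 2z_n(\sigma_p)=0 .
\end{equation}

\begin{proposition}\label{constant}
If $n$ and $n'$ are flat and have the same local type, then $\vartheta(z_n)=\vartheta(z_{n'})$.
\end{proposition}
\begin{proof}
Let $Z$ be the chosen lift of $z_n$. By Lemma \ref{lift} there is a cochain $W\equiv Z\pmod{2^h}$ on $\cG_n$ with $dW\equiv0\pmod{2^{10k}}$. The integrand defining $\vartheta(z_n)$ is then the coboundary of $2^{-k-2}\beta(Z\cup W)$, so
\[
\vartheta(z_n)=\sum_{\ell\mid2n\infty}\inv_\ell2^{-k-2}\beta(Z\cup W).
\]
The terms at $p_1,\dots,p_k$ vanish by \eqref{tame} and \eqref{slot}, because $W(\gamma_{p_i})\in2^h\Lambda$.

Since $2^{c_0}$ kills the local $H^2$, at each $\ell\mid2n\infty$ the restriction of $W$ is congruent modulo $2^{9k}$ to a $\Lambda$-valued cocycle $W_\ell$. Define $W'_\ell$ in the same way from $n'$. For $\ell\mid2m\infty$, the restriction of $Z$ is the same for $n$ and $n'$, and $2h\ge k+2$. Therefore
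\[
\vartheta(z_{n'})-\vartheta(z_n)=\sum_{\ell\mid2m\infty}\inv_\ell2^{-k-2}\beta\big(W_\ell\cup(W_\ell'-W_\ell)\big).
\]
For $\ell\ne2$ the class of $W_\ell$ is torsion, while $H^2(G_\ell,\Z_2(1))$ is torsion-free. So only $\ell=2$ contributes.

Write $W_2=(v,w)$ and $W_2'=(v+x,w+y)$, where $x$ and $y$ are divisible by $2^h$. Let $[\ ,\ ]$ be the symmetric local Tate pairing on $H^1(G_2,T\otimes\chi_n)$. Apply global reciprocity to the cup products of the two components of $W$ modulo $2^{9k}$. Again only the place $2$ contributes, so
\[
[v,v]\equiv[v,w]\equiv[w,w]\equiv0\pmod{2^{9k}} .
\]
The same holds for $v+x$ and $w+y$. Subtracting, we find that $[v,x]$, $[w,y]$ and $[v,y]+[w,x]$ are divisible by $2^{2h-1}$.

Since $H^1(G_2,V\otimes\chi_n)$ is a plane, the square of $[v,x][w,y]-[v,y][w,x]$ is the product of the Gram determinants of $(v,w)$ and $(x,y)$. It is therefore divisible by $2^{18k}$, and so $[v,y][w,x]$ is divisible by $2^{4h-2}$. It follows that $[v,y]$ and $[w,x]$ are both divisible by $2^{2h-1}$. As $2h-1-2a\ge k+2$, the term at $2$ vanishes too.
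\end{proof}

\section{Cubes of twists}\label{cubes}
For $l\ge1$, let $M_l$ be the lattice of functions $F:\{0,1\}^l\to\Lambda$ of the form
\[
F(x)=\sum_{I\subset\{1,\dots,l\}}\lambda_I\prod_{i\in I}(2x_i),\qquad\lambda_I\in\Lambda .
\]
It is stable under $G_\Q$ and under multiplication by $(-1)^{x_i}=1-2x_i$. It contains every function with values in $2^l\Lambda$. Writing $|x|=\sum x_i$, we have $\sum_x(-1)^{|x|}F(x)\in2^l\Lambda$ for $F\in M_l$.

Choose distinct primes $p_i^0,p_i^1\in P_i$ for $i\le l$, and one prime $p_i\in P_i$ for $l<i\le k$. This gives a \emph{cube}
\[
n_x=m\,p_1^{x_1}\cdots p_l^{x_l}\,p_{l+1}\cdots p_k,\qquad x\in\{0,1\}^l,
\]
where the superscripts are labels. Fix a local type, and let $\mathcal B$ be the set of $n$ of this type with $\cT\subset\cT(n)$.

\begin{lemma}\label{corner}
\begin{enumerate}
\item If all $n_x$ lie in $\mathcal B$, then for every $g\in G_\Q$ the function $x\mapsto z_{n_x}(g)$ is the reduction of an element of $M_l$.
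\item If $l=k$ and $n_x\in\mathcal B$ for all $x\neq\mathbf 1=(1,\dots,1)$, then $n_{\mathbf 1}\in\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cG$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $2\infty$ and the primes in the cube. Let $\mathcal F\to\cG$ be the free pro-$2$ group on its generators $\gamma_2,\gamma_2',\gamma_p$.

Take an element of $\cT$ and lift its entries to $\Lambda$. Write the entry at the position $i\le l$ as $2\lambda_i$. Let $Z_x:\mathcal F\to\Lambda\otimes\chi_{n_x}$ be the cocycle with values $2\lambda_i(1-x_i)$ at $\gamma_{p_i^0}$, $2\lambda_ix_i$ at $\gamma_{p_i^1}$, and the given entries at the other generators. For each $g$, the function $x\mapsto\chi_{n_x}(g)$ is, up to sign, a product of some of the $(-1)^{x_i}$. So $M_l$ is an $\mathcal F$-submodule of $\bigoplus_x\Lambda\otimes\chi_{n_x}$, and $(Z_x)_x$ takes values in $M_l$. This proves (1).

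If $l=k$, then $\sum_x(-1)^{|x|}Z_x\equiv0\pmod{2^k}$. For $x\ne\mathbf 1$, the cocycle $Z_x$ vanishes modulo $2^k$ on the kernel of $\mathcal F\to\cG$. Hence so does $Z_{\mathbf 1}$. It therefore descends to $\cG$, and by construction it is unramified at the $p_i^0$. Thus $\cT\subset\cT(n_{\mathbf 1})$.

The relations $\sum(-1)^{|x|}z_{n_x}=0$ and $\prod\chi_{n_x}=1$ show that $n_{\mathbf 1}$ has the right restrictions at every $\ell\mid2m\infty$. Each symbol $(p_i^1/p_{i'}^1)$ already occurs at another vertex.
\end{proof}

\section{Factorization of $\vartheta$ on a cube}\label{factor}
In this section $l=k-2$ and $M=M_l$. Put
\[
B(F,F')=2^{-l}\sum_x(-1)^{|x|}\beta(F(x),F'(x))=\sum_{I\cup I'=\{1,\dots,l\}}2^{|I\cap I'|}\beta(\lambda_I,\lambda'_{I'}).
\]
The second expression, in which we used that $l$ is even, shows that $B$ and $Q(F)=\frac12B(F,F)$ are integral on $M$. Let $M'\subset M$ consist of the functions with values in $2^l\Lambda$. Then $Q$ is even on $M'$.

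We first make a computation in a finite group. Let $\Gamma_0$ be the group of automorphisms of $M/16\oplus\mu$ generated by $G_\Q$, by $-1$ and by the $(-1)^{x_i}$, where these signs act trivially on $\mu$. Put
\[
\Gamma=(M/4)\rtimes\Gamma_0,\qquad \fn=(2M/4M)\rtimes\{\pm1\},\qquad \overline\Gamma=\Gamma/\fn,\qquad\nu=(0,-1).
\]
The normal subgroup $\fn$ is abelian. Let $y:\fn\to M/2$ be the homomorphism $(2F,\pm1)\mapsto F$. Let $\xi(g)\in M/2$ be the translation part of $g\in\overline\Gamma$, so that $y(g\nu g^{-1})=\xi(g)$.

Let $Z_0:\Gamma\to M$ be the translation part followed by a section $M/4\to M$ that sends $0$ to $0$. Then $dZ_0$ is defined modulo $16$ and is divisible by $4$, so
\[
\omega=\tfrac1{16}B(dZ_0\cup Z_0)\in Z^3(\Gamma,\mu_4).
\]
Note that $\omega(\cdot,\nu,\cdot)=\omega(\cdot,\cdot,\nu)=0$. For elements $v_i=(2y_i,(-1)^{\epsilon_i})$ of $\fn$,
\begin{equation}\label{omega}
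\omega(v_1,v_2,v_3)=\tfrac12B\big(C(y_1,y_2)+\epsilon_1y_2,\ y_3\big),
\end{equation}
where the carry $C$ of the section is symmetric and $C(0,\cdot)=0$.

Let $R=(\Z/2^c)[\overline\Gamma]$. Define additive maps $\pi:R\to\fn$ and $\kappa:R\to\frac12\Z/\Z$ by
\[
\pi(g)=g\nu g^{-1},\qquad\kappa(g)=\tfrac12Q(\xi(g))\qquad(g\in\overline\Gamma).
\]
Let $U=(R\times R)\rtimes\Gamma$. It contains the abelian subgroup $\cA=R\times R\times\fn$. Let $\nu_1,\nu_2\in\cA$ be the identity of $\overline\Gamma$, viewed in the first and second copy of $R$. For $i,i'\in\{0,1\}$, define homomorphisms $\pi_{ii'}:U\to\Gamma$ by $\pi_{ii'}(u_1,u_2,g)=\pi(u_1)^i\pi(u_2)^{i'}g$, and put
\[
\Omega=\pi_{11}^*\omega-\pi_{10}^*\omega-\pi_{01}^*\omega+\pi_{00}^*\omega .
\]

\begin{lemma}\label{group}
If $c$ is large enough, then $\Omega=d\Xi$ for a cochain $\Xi\in C^2(U,\mu_4)$ with the following property. Put $\{u,u'\}=\Xi(u,u')-\Xi(u',u)$, and let $u=(u_1,u_2,v)$ range over the elements of $\cA$ with $Q(y(\pi_{11}u))$ even. Then $\{\nu_1,u\}$ depends only on $(u_1,v)$, and $\{\nu_2,u\}-\kappa(u_1)$ depends only on $(u_2,v)$.
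\end{lemma}
\begin{proof}
\emph{Existence.} By continuity we may replace $R$ by $\Z_2[\overline\Gamma]$. Let $\epsilon_1,\epsilon_2$ be the idempotent endomorphisms of $U$ that kill one copy of $R$. Call the image of $(1-\epsilon_1^*)(1-\epsilon_2^*)$ the mixed part of a cohomology group. The class of $\Omega$ is mixed.

In the spectral sequence $H^i(\Gamma,\operatorname{Hom}(\bigwedge^{i'}R^2,\mu_4))\Rightarrow H^{i+i'}(U,\mu_4)$, the mixed terms of total degree $3$ are a subgroup of $\operatorname{Hom}(\bigwedge^3R^2,\mu_4)$ and the group $H^1(\Gamma,\operatorname{Hom}(R\otimes R,\mu_4))$. Neither receives a differential. Restriction from $\Gamma$ to $\fn$ is injective on both. For the second, this follows from inflation-restriction, since $R\otimes R$ is a free $\Z_2[\overline\Gamma]$-module. So the mixed part of $H^3(U,\mu_4)$ injects into that of $H^3(\cA,\mu_4)$.

By the K\"unneth formula, a mixed class on $\cA$ is determined by its antisymmetrization over the three arguments. The antisymmetrization of \eqref{omega} is zero, because $B$ and $C$ are symmetric. Hence $\Omega=d\Xi$ for some $\Xi$.

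\emph{Additivity.} For $u,u'\in\cA$ we have
\[
\{\nu_1,uu'\}-\{\nu_1,u\}-\{\nu_1,u'\}=\Omega(\nu_1,u,u')-\Omega(u,\nu_1,u')+\Omega(u,u',\nu_1),
\]
and likewise for $\nu_2$. By \eqref{omega}, the functions
\begin{align*}
A_1(u)&=\{\nu_1,u\}+\tfrac12Q(y(\pi_{11}u))+\tfrac12Q(y(\pi_{10}u)),\\
A_2(u)&=\{\nu_2,u\}+\tfrac12Q(y(\pi_{11}u))+\tfrac12Q(y(\pi_{01}u))
\end{align*}
are therefore homomorphisms on $\cA$. There is an equivariant pairing $R\times R\to\mu_4$ that sends $(1,u_2)$ to $A_1(u_2)$, where $u_2$ is in the second copy of $R$. Subtract from $\Xi$ the cup product, for this pairing, of the two coordinate cocycles $U\to R$. Then $A_1$ vanishes on the second copy of $R$. It remains to show that $A_2=\kappa$ on the first copy.

\emph{The value of $A_2$.} Let $g\in\Gamma$, and put $u=g^{-1}\nu_1g$ and $u'=g\nu_2g^{-1}$. Evaluate $d\Xi=\Omega$ on the chain
\[
[g|u|\nu_2]-[\nu_1|g|\nu_2]+[\nu_1|u'|g]-[g|\nu_2|u]+[u'|g|u]-[u'|\nu_1|g].
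\]
The left side gives $g\{u,\nu_2\}-\{\nu_1,u'\}$. On the right only $\pi_{11}^*\omega$ contributes, and only through the third and fifth terms. Write $Z_0(g)=F$ and $Z_0(g\nu g^{-1})=2F+4f$. These two terms add up to
\[
\tfrac1{16}B(-4F-8f,F)+\tfrac1{16}B(4f,2F)=-\tfrac12Q(F).
\]
Since $A_1(u')=0$, we have $\{\nu_1,u'\}=\frac12Q(F)$. Hence $\{u,\nu_2\}=0$, which says that $A_2(u)=\kappa(u)$. These elements $u$ generate the first copy of $R$.
\end{proof}

We return to arithmetic. Let $X$ be large and put $r=2\log\log X$. Assume from now on that $m\le X$, that $\omega(m)\le r$, and that
\begin{equation}\label{sizes}
P_i\subset[Y_i,2Y_i],\qquad \exp\big((\log X)^{2/3}\big)\le Y_i\le X,\qquad \#P_i\ge Y_i(\log X)^{-4}.
\end{equation}
Implied constants may depend on $k$ and $T$.

Fix the pairs $p_i^0\ne p_i^1$ for $i\le l$. Call $(p,q)\in P_{k-1}\times P_k$ \emph{good} if the resulting cube $(n_x)$ lies in $\mathcal B$, and in that case put
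\[
\Theta(p,q)=\sum_{x\in\{0,1\}^l}(-1)^{|x|}\vartheta(z_{n_x}).
\]
By Lemma \ref{corner}(1), the chosen lifts of the $z_{n_x}$ form a cochain $Z$ with values in $M$, where $G_\Q$ acts on the value at $x$ with the twist $\chi_{n_x}$. Since $dZ$ has values in $4M'\subset 4M$, the cochain $Z$ and this action define a homomorphism $\varphi:G_\Q\to\Gamma$. By \eqref{slot}, by admissibility, and because the Legendre symbols are constant on the cube,
\begin{equation}\label{local}
\varphi(\gamma_p)=\varphi(\gamma_q)=\nu,\qquad\varphi(\sigma_p),\varphi(\sigma_q)\in\fn,\qquad y(\varphi(\sigma_p)),\ y(\varphi(\sigma_q))\in (M'+2M)/2M .
\end{equation}
The induced map $\overline\varphi:G_\Q\to\overline\Gamma$ does not depend on the good pair, as its values on the generators show. Both $p$ and $q$ split completely in the fixed field $K'$ of its kernel.

\begin{proposition}\label{factorization}
Suppose that a good pair exists. There is a set $S$ of $O(r)$ primes up to $2X$, containing those ramified in $K'$, with the following properties. Consider the primes outside $S$ that occur in some good pair.
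\begin{enumerate}
\item For each such $p\in P_{k-1}$ there is a character $\phi_p:G_{K'}\to\{\pm1\}$, unramified outside $S\cup\{p,\infty\}$, such that
\[
\phi_p(g\gamma_pg^{-1})=(-1)^{Q(\xi(\overline\varphi(g)))}\qquad(g\in G_\Q).
\]
\item These primes fall into $e^{O(r)}$ classes such that, for the good pairs in any product of two classes,
\begin{equation}\label{fact}
e(\Theta(p,q))=\alpha(p)\alpha'(q)\phi_p(\sigma_q).
\end{equation}
Here $\alpha$ and $\alpha'$ have absolute value $1$ and may depend on the two classes.
\end{enumerate}
\end{proposition}
\begin{proof}
By definition $\Theta=\int\frac1{16}B(dZ\cup Z)$. Write $Z=Z_0\circ\varphi+4f$. Then
\[
\tfrac1{16}B(dZ\cup Z)=\varphi^*\omega+d\big(\tfrac14B(f\cup Z)\big).
\]
Apply \eqref{stokes} to the last term. At the primes $\ell=p_i^0,p_i^1,p,q$ we have $f(\gamma_\ell)=Z(\gamma_\ell)=0$, so the local term vanishes by \eqref{tame}. At $\ell\mid2m\infty$ it is determined by the local type. Thus $\Theta-\int\varphi^*\omega$ is independent of $(p,q)$.

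The field $K''=K'(\zeta_{2^c})$ is a Galois $2$-extension of $\Q$ of bounded degree, ramified at $O(r)$ primes. By Schreier's bound for the number of generators of an open subgroup, its class group has $2$-rank $O(r)$. A prime $p$ occurring in a good pair, in either position, splits completely in $K''$. Let $\mathfrak p$ be the prime of $K''$ singled out by $G_p$. The classes of these $\mathfrak p$ in $\operatorname{Cl}(K'')/2^c$ are generated by $O(r)$ of them. Let $S$ consist of the primes below these generators, the primes dividing $2m$, and the $p_i^0,p_i^1$.

For $p\notin S$, some element of $K''$ has valuation $1$ modulo $2^c$ at $\mathfrak p$ and $0$ modulo $2^c$ at all other primes not above $S$. Take its Kummer character $G_{K''}\to\Z/2^c\subset R$, scale it so that $\gamma_p\mapsto1$, and corestrict it to $G_\Q$. This gives a cocycle $u_p\in Z^1(G_\Q,R)$, unramified outside $S\cup\{p,\infty\}$, with $u_p(\gamma_p)=1$. The restriction $\phi_p$ of $e(\kappa\circ u_p)$ to $G_{K'}$ satisfies (1).

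Classify the primes $p$ by the restrictions of $u_p$ to $G_\ell$ for $\ell\in S\cup\{\infty\}$. For a good pair, put $\varphi_0=(\pi u_p\cdot\pi u_q)^{-1}\varphi$. This is a homomorphism to $\Gamma$ that is unramified outside $S\cup\{\infty\}$. Its values on the generators, and hence $\varphi_0$ itself, depend only on the two classes.

Now $\Phi=(u_p,u_q,\varphi_0):G_\Q\to U$ is a homomorphism with $\pi_{11}\Phi=\varphi$. Each of the other maps $\pi_{ii'}\Phi$ depends on at most one of $p$ and $q$. So, up to a function of $p$ and a function of $q$, the sum $\Theta(p,q)$ equals
\[
\int\Phi^*\Omega=\sum_{\ell\in S\cup\{\infty\}}\inv_\ell\Phi^*\Xi+\iota_p\{\nu_1,\Phi(\sigma_p)\}+\iota_q\{\nu_2,\Phi(\sigma_q)\}.
\]
The first sum depends only on the classes. By \eqref{local}, Lemma \ref{group} applies to the other two terms. The term at $p$ is a function of $p$, and the term at $q$ is $\kappa(u_p(\sigma_q))$ plus a function of $q$.
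\end{proof}

\section{Oscillation of $\vartheta$}\label{cancel}
We need a bilinear estimate over a field whose discriminant is much larger than the primes involved. The use of a high moment follows \cite[\S21]{FI}.

\begin{lemma}\label{bilinear}
Let $S$ be a set of $O(r)$ primes up to $2X$, and let $L$ be a number field of bounded degree unramified outside $S$. For $p$ in a subset of $P_{k-1}$, let $\phi_p:G_L\to\{\pm1\}$ be distinct characters, with $\phi_p$ unramified outside $S\cup\{p,\infty\}$. For $q$ in a subset of $P_k\setminus S$, let $\mathfrak q$ be a prime of $L$ of norm $q$. If $|\alpha|,|\alpha'|\le1$, then
\[
\sum_{p,q}\alpha(p)\alpha'(q)\phi_p(\mathfrak q)\ll\#P_{k-1}\,\#P_k\,\exp\big(-(\log X)^{1/4}\big).
\]
\end{lemma}
\begin{proof}
Regard the $\phi_p$ as Hecke characters. All discriminants and conductors involved are $X^{O(r)}$. By the convexity bound there is $\Delta=X^{O(r)}$ such that
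\[
\sum_{\mathfrak a}\phi_p(\mathfrak a)\phi_{p'}(\mathfrak a)e^{-\mathrm N\mathfrak a/N}\ll N^{1/2}\Delta\qquad(p\ne p').
\]
For $p=p'$ the sum is $\ll N(\log N)^{O(1)}$. By duality, for $N\ge(2X\Delta)^2$,
\[
\sum_p\Big|\sum_{\mathrm N\mathfrak a\le N}b_{\mathfrak a}\phi_p(\mathfrak a)\Big|^2\ll N(\log N)^{O(1)}\sum_{\mathfrak a}|b_{\mathfrak a}|^2 .
\]
Let $t$ be the least integer with $N=(2Y_k)^t\ge(2X\Delta)^2$. Then $t\ll r(\log X)^{1/3}$. Apply the last inequality to the $t$-th power of $\sum_q\alpha'(q)\phi_p(\mathfrak q)$, for which $\sum|b_{\mathfrak a}|^2\le t!\,(2Y_k)^t$. By H\"older's inequality, the sum in the lemma is
\[
\ll(\#P_{k-1})^{1-1/(2t)}\,Y_k\,t^{1/2}(\log X)^{O(1)},
\]
and the claim follows from \eqref{sizes}.
\end{proof}

\begin{proposition}\label{oscillate}
For large $X$, uniformly in $m$, the $P_i$, $\cT$, $\bt$ and the local type,
\[
\Big|\sum_{n\in\mathcal B}e(\vartheta(z_n))\Big|\le\exp\big(-(\log X)^{1/5}\big)\prod_{i=1}^k\#P_i .
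\]
\end{proposition}
\begin{proof}
Write $\E$ for an average and $\mathcal C$ for complex conjugation. Put $f(n)=e(\vartheta(z_n))$ on $\mathcal B$ and $f(n)=0$ elsewhere. Applying Cauchy--Schwarz in each variable gives
\[
|\E f|^{2^k}\le\E_{p^0,p^1}\prod_{x\in\{0,1\}^k}\mathcal C^{|x|}f(n_x).
\]
Here and below, tuples with a repeated prime, or with $p$ or $q$ in the set $S$ of Proposition \ref{factorization}, form a proportion $O(r/\min\#P_i)$. This is negligible.

Fix $p^0$, and write $p=p^1_{k-1}$ and $q=p^1_k$. By Lemma \ref{corner}(2), the product is nonzero as soon as all vertices other than $\mathbf 1$ lie in $\mathcal B$. Each of these vertices is independent of one of the variables $p_i^1$. Hence the product equals $\Psi w_1\cdots w_k$, where $|w_i|\le1$ and $w_i$ does not depend on $p_i^1$. Here $\Psi$ is the right side of \eqref{fact}. We define it by that formula on each whole product of two classes, and as $0$ elsewhere.

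Apply Cauchy--Schwarz again, in $p_1^1,\dots,p_l^1$. This removes $w_1,\dots,w_l$ and replaces $p_i^1$ by two primes $p_i',p_i''$. For $\epsilon\in\{0,1\}^l$, let the superscript $\epsilon$ indicate that we take $p_i^1=p_i'$ when $\epsilon_i=0$ and $p_i^1=p_i''$ when $\epsilon_i=1$. Then
\[
|\E\,\Psi w_1\cdots w_k|^{2^l}\le\E_{p',p''}\Big|\E_{p,q}\prod_{\epsilon}\mathcal C^{|\epsilon|}(\Psi w_{k-1}w_k)^\epsilon\Big| .
\]
After intersecting the classes, the inner average splits into $e^{O(r)}$ bilinear sums of the shape in Lemma \ref{bilinear}. The field $L$ is the compositum of the $2^l$ fields $K'$, and the character attached to $p$ is $\prod_\epsilon\phi_p^\epsilon$. It suffices to prove that this character is ramified above $p$, for then distinct $p$ give distinct characters. By Proposition \ref{factorization}(1), we must show that
\[
J(g)=\sum_\epsilon Q\big(\xi(\overline\varphi^{\,\epsilon}(g))\big)\bmod2
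\]
is not identically zero on $G_\Q$.

The cocycles $z_n$ have a common reduction $\overline z$ modulo $2$, and its values span $\Lambda/2$. So there are $g,g'$ with $\beta(\overline z(g),\overline z(g'))$ odd. Consider the iterated commutator
\[
g_1=[\gamma_{p_1''},[\gamma_{p_2''},\dots,[\gamma_{p_l''},g]\dots]].
\]
If some $\epsilon_i=0$, then $\overline\varphi^{\,\epsilon}$ kills $\gamma_{p_i''}$, and hence kills $g_1$. If $\epsilon=\mathbf 1$, then $\gamma_{p_i''}$ maps to $(-1)^{x_i}$. The commutator of this sign with an element of translation part $F$ is the translation by $-2x_iF$. So $g_1$ maps to the translation by
\[
F_1=2^lx_1\cdots x_l\,\overline z(g)\in(M'+2M)/2M .
\]
Therefore
\[
J(g_1g')-J(g')\equiv Q(F_1)+B\big(F_1,\xi(\overline\varphi^{\,\mathbf 1}(g'))\big)\equiv\beta(\overline z(g),\overline z(g'))\equiv1\pmod2.\qedhere
\]
\end{proof}

\section{The density of congruent numbers}\label{density}
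\begin{proposition}\label{count}
For fixed $k$ and $X\to\infty$,
\[
\#\{n\le X:\ n\text{ flat},\ 2^{k/4}H_n\ne0\}\le\#\mathcal L\cdot\#\{n\le X:\ n\text{ not flat}\}+o(N(X)).
\]
\end{proposition}
\begin{proof}
Put $J=2^{4k}k$, and call a prime \emph{large} if it is admissible and at least $\exp((\log X)^{2/3})$. Cut this range into intervals $[Y,Y+Y(\log X)^{-2})$. By the Chebotarev theorem for a fixed field, with the classical error term, the large primes in an interval with $Y\le X$ satisfy \eqref{sizes}.

A \emph{box} is a set of all products $m_0p_1\cdots p_t$, where $m_0$ is fixed and has no large prime factor, and the $p_i$ run over the large primes in $t$ fixed distinct intervals. All but $o(N(X))$ of the $n\le X$ lie in boxes that are contained in $[1,X]$ and satisfy $t\ge2^{4a+8}J$ and $\omega(m_0)+t\le r$. Indeed, at most $O(Xr(\log X)^{-2})$ integers have two prime factors in one interval or lie in a box with $t\le r$ that crosses $X$. The two conditions on the number of primes follow from the standard upper bound for sums of nonnegative multiplicative functions, applied to $2^{-t}$ and $2^{\omega(n)}$.

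Fix such a box and $\Lambda\in\mathcal L$. The profile groups $\cT(n)$ of its members lie in one group $\Pi$, which has $e^{O(r^2)}$ subgroups. For $I\subset\{1,\dots,t\}$, let $\Pi_I$ be the group of profiles whose entries at the positions in $I$ are divisible by $2$.

Suppose that $n$ has a full cocycle of depth $k-1$ that is divisible by $4$ at $J$ of the $t$ positions. Let $I$ be the lexicographically first set of $J$ positions for which this happens, and put $\cT=\cT(n)\cap\Pi_I$. The integers with given $I$ and $\cT$ form a \emph{cell}. The group $\cT(n)\cap2\Pi$ records all profiles of depth $k-1$, and so determines $I$. Hence a nonempty cell is exactly the set of $n$ in the box with $\cT(n)\cap\Pi_I=\cT$.

A flat $n$ with $2^{k/4}H_n\ne0$ has $2^{12k}H_n\ne0$. By Lemma \ref{exist}, it lies in a cell for some $\Lambda$.

Consider a cell with a flat member. By Lemma \ref{lift}, $\cT$ contains a full profile that is divisible by $4$ on $I$. By the choice of $J$, it has the same entry $4\lambda$ at $k$ positions in $I$. Adding the coboundary of $2\lambda$ gives a full profile $\bt\in\cT$ that vanishes at these $k$ positions.

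Split the cell into parts according to the primes at all other positions and the local type. There are $e^{O(r)}$ local types. Apply M\"obius inversion over the subgroups between $\cT$ and $\Pi_I$, where the M\"obius function is $e^{O(r^2)}$. Proposition \ref{oscillate} then shows that the sum of $e(\vartheta(z_n))$ over each part has absolute value at most
\[
e^{O(r^2)}\exp\big(-(\log X)^{1/5}\big)\prod_{i=1}^k\#P_i .
\]
By Proposition \ref{constant}, all flat members of a part contribute the same number, of absolute value $1$. So they outnumber the other members by at most this bound. Now sum over the parts, the cells, the boxes and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H2}]
Take $\rho$ from Lemma \ref{tight}(1). Consider more than $\rho/\varepsilon$ values $k=48^ik_0$, where $k_0$ is a large multiple of $12$. The intervals $(2^{k/4},2^{12k}]$ are disjoint. If $2^{c_0}H_n$ has $\rho$ generators, then $n$ fails to be flat for at most $\rho$ of these $k$. So for each $X$, one of these finitely many $k$ has at most $2\varepsilon N(X)$ non-flat $n\le X$. By Proposition \ref{count}, $2^{k/4}H_n=0$ with at most $(2(\#\mathcal L+1)\varepsilon+o(1))N(X)$ exceptions. Since $\mathcal L$ does not depend on $k$, the theorem follows on rescaling $\varepsilon$.
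\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $j=0$ and $\delta=1,2$. By Theorem \ref{H2} and \eqref{euler}, the $2^\infty$-Selmer group of $E_{\delta n}$ has corank at most $1$ for almost all odd $n\in\cN$. By Monsky's parity theorem \cite{Mo}, the corank is even exactly when the root number is $+1$, that is, when $\delta n\equiv1,2\pmod8$. This proves the first assertion.

Burungale and Tian \cite[Theorem 3.1]{BT} proved, for every prime $p$, that a CM newform of even weight has nonzero central value if its $p$-adic Bloch--Kato Selmer group $H^1_f$ at the central twist vanishes. So corank $0$ implies $L(E_{\delta n},1)\ne0$. It also implies that $E_{\delta n}(\Q)$ is finite.
\end{proof}

\section{Multiplicities of mock Heegner zeros}\label{zeros}
We first relate the Taylor coefficients to central values.

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Write $\mathsf L^{(\alpha)}_j$ for the Laguerre polynomials, and $\mathsf L_j=\mathsf L_j^{(0)}$. Their generating function gives
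\[
c_j(n)=\sum_{k\in\Z}\chi_n(k)\,e\Big(\frac{bk^2}{2n^2}\Big)g\Big(\frac kn\Big),\qquad g(t)=\mathsf L_j^{(-1/2)}(2\pi t^2)e^{-\pi t^2}.
\]
The function $g$ is a multiple of the Hermite function of degree $2j$, with $\|g\|^2=2^{-1/2}4^{-j}\binom{2j}j$. By \cite[\S1.9]{Fo},
\[
\int g(t+x)g(t)e(ty)\,dt=\|g\|^2e(-xy/2)\,W(x^2+y^2),\qquad W(t)=\mathsf L_{2j}(\pi t)e^{-\pi t/2}.
\]
Expand $|c_j(n)|^2$ as a sum over pairs $(k+u,k)$, and apply Poisson summation to $k$ in each class modulo $n$. The result is
\[
\frac{|c_j(n)|^2}{\|g\|^2}=\sum_{u,w\in\Z}(-1)^{uw}\,W\Big(\frac{N(u,w)}n\Big)\sum_{y\bmod n}\chi_n(y^2-u^2)\,e\Big(\frac{\overline2wy}n\Big),
\]
where $N(u,w)=(u^2+(bu-nw)^2)/n$ and $\overline 2$ is the inverse of $2$ modulo $n$.

The form $N$ is integral of discriminant $-4$, hence equivalent to $u^2+w^2$. We have $N\equiv-2buw\pmod n$, and $uw$ is odd exactly when $N\equiv2\pmod4$. The sum over $y$ factors over the primes $p\mid n$. Its factor at $p$ is $\sum_{x\bmod p}\chi_p(x^2-1)e(\overline{2n/p}\,uwx/p)$, plus $p$ if $p$ divides both $u$ and $w$. Multiplying out and replacing $bx$ by $x$, we obtain
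\begin{equation}\label{sumG}
\frac{|c_j(n)|^2}{\|g\|^2}=\sum_{dn'=n}d\sum_{x\bmod n'}\chi_{n'}(x^2+1)\,G_j\Big(\frac{d(x+i)}{n'}\Big).
\end{equation}
Here the representatives $x$ are multiples of $4$, and
\[
G_j(z)=\sum_{u,w}(-1)^{uw}\,\mathsf L_{2j}\big(\pi(u^2+w^2)\operatorname{Im}z\big)\,e\big((u^2+w^2)z/4\big).
\]

Let $\theta(\tau)=\sum e(k^2\tau)$. Then $G_0(z)=\theta^2(z/4)-2\theta^2(z/2)+2\theta^2(z)$. With Hecke summation, $\theta^2(z/4)=\frac2\pi\sum_{u,w}\chi_{-4}(w)(uz+w)^{-1}$. Applying the Maass--Shimura operator $2j$ times gives
\[
G_j(z)=\frac2\pi\sum_{u,w}\epsilon(u)\chi_{-4}(w)\frac{(u\overline z+w)^{2j}}{(uz+w)^{2j+1}},
\]
where $\epsilon(u)=-1$ for $u\equiv2\pmod4$ and $\epsilon(u)=1$ otherwise. Insert this in \eqref{sumG} and put $\alpha=a_1+a_2i=n'(uz+w)$. One checks prime by prime that
\[
\sum_{d\mid(n,a_2)}\ \sum_{\substack{x\bmod n/d\\ a_2x\equiv a_1}}\chi_{n/d}(x^2+1)=\chi_n(a_1^2+a_2^2).
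\]
Hence \eqref{sumG} equals
\[
\frac{2n}\pi\sum_{\alpha}\chi_{-4}(a_1)\epsilon(a_2)\chi_n(|\alpha|^2)\frac{\overline\alpha^{2j}}{\alpha^{2j+1}} .
\]
The terms with $a_2$ even are those with $\pm\alpha\equiv1\pmod{2+2i}$, and they contribute $2L_j(n)$. The terms with $a_2$ odd are the four associates of $(1+i)\alpha'$ with $\alpha'\equiv1\pmod{2+2i}$, and they contribute $2(-1)^j\chi_n(2)L_j(n)$.
\end{proof}

In higher weight, the following lemma takes the place of the parity theorem.

\begin{lemma}\label{parity}
If $H^2(\cG_n,V_j\otimes\chi_n)=0$ and $\chi_n(2)=(-1)^j$, then $L_j(n)\ne0$.
\end{lemma}
\begin{proof}
The root number is $+1$. So by \cite[Theorem B]{FH} there is a positive square-free $n'\equiv n\pmod8$, not necessarily in $\cN$, with $L_j(n')\ne0$. By Kato \cite[Theorem 14.2]{Ka}, $H^1_f(\Q,V_j\otimes\chi_{n'})=0$.

For both twists, the global $H^2$ is dual to the kernel of localization at $2$ on $H^1$, and the Bloch--Kato condition is a condition at $2$ alone. So for both twists $H^2$ vanishes and $H^1$ is a line. Both lines inject into the plane $H^1(G_2,V_j\otimes\chi_n)=H^1(G_2,V_j\otimes\chi_{n'})$.

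Since $\eta\equiv1\pmod4$, the $V_s$ are the fibres of a representation $\mathcal V$ over the Tate algebra $\mathcal O=\Q_2\langle s\rangle$, with determinant $\mathcal O(1)$. This ring is a principal ideal domain. The Galois cohomology of $\mathcal V$ is finitely generated and compatible with derived base change \cite[\S1]{Po}. As $H^2$ vanishes at $s=j$, generators of our two lines extend to classes
\[
z\in H^1(\cG_n,\mathcal V\otimes\chi_n),\qquad z'\in H^1(\cG_{n'},\mathcal V\otimes\chi_{n'}).
\]
Moreover, $H^1$ of both fibres is a line for all but finitely many $s$.

Let $s\ge0$ be an integer outside this finite set with $s\not\equiv j\pmod2$. Both root numbers at $s$ are $-1$, so both Bloch--Kato Selmer groups are nonzero by \cite[Theorem 3.1]{BT}. Thus $z(s)$ and $z'(s)$ localize into the isotropic line $H^1_f(G_2,V_s\otimes\chi_n)$. The local Tate pairing $[z,z']\in\mathcal O$ therefore has infinitely many zeros, and so it vanishes.

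Now put $s=j$. If $z(j)$ were a Selmer class, its localization would span the line $H^1_f(G_2,V_j\otimes\chi_n)$, which is its own orthogonal complement. Then $z'(j)$ would be a nonzero Selmer class, which is impossible. Hence $H^1_f(\Q,V_j\otimes\chi_n)=0$, and $L_j(n)\neq0$ by \cite[Theorem 3.1]{BT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2) and (3)]
By part (1) and Lemma \ref{parity}, it suffices to know that $H_n$ is finite for $T=T_j$. This holds for almost all $n$ by Theorem \ref{H2}, and for the $n$ of part (3) by Lemma \ref{tight}(2). Finally, $c_0(n)=0$ for $n\equiv5\pmod8$, and $\Q(\sqrt n)$ has odd narrow class number when such an $n$ is prime.
\end{proof}

\end{document}
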